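\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\er}[1]{\underline{#1}}
\newcommand{\A}{\Rightarrow}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Cand}{\mathrm{Cand}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\sub}{\preccurlyeq}
\newcommand{\jn}{\downarrow}
\newcommand{\thc}{\vdash_{\!\mathrm{c}}}
\newcommand{\thz}{\vdash_{\!0}}
\newcommand{\mi}{\mathit}
\newcommand{\nat}{\mathit{nat}}

{\theorembodyfont{\rmfamily}
\newtheorem{dfn}{Definition}
\newtheorem{lem}[dfn]{Lemma}
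\newtheorem{thm}[dfn]{Theorem}
\newtheorem{expl}{Example}}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Type-based termination of dependently-typed rewriting without assuming confluence or subject reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it The type-based termination criterion for the Calculus of Constructions with rewriting rests on two assumptions: reduction is confluent on all terms, and the rules preserve typing. We prove strong normalization without either of them. We use only local confluence, and only when some rule rewrites types. For systems that pass the criterion and have typable left-hand sides, we then show that confluence on well-typed terms holds if and only if the critical pairs are joinable, and that unannotated types are then preserved by reduction. Type-level rules may overlap and need not be left-linear.}

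\section{Introduction}

In the Calculus of Algebraic Constructions (CAC) \cite{B05}, functions and types are defined by a set $\cR$ of rewrite rules, and types are compared modulo $\beta\cup\cR$. To check types, one wants this relation to terminate, to be confluent and to preserve typing. For termination, Blanqui \cite{B04} adapted sized types \cite{HPS} to CAC. A type constant carries a bound on the size of its elements, and a recursive call is accepted when typing shows that its arguments are smaller.

The theorem of \cite{B04} assumes that $\beta\cup\cR$ is confluent on all terms, typable or not, and that $\cR$ preserves typing. Both assumptions are left there as problems. In particular, confluence is stated to be open for a confluent and terminating $\cR$ that is not left-linear and has type-level rules. The difficulty is a circle. One would like to derive confluence from termination by Newman's lemma. But the termination proof uses confluence and subject reduction, and subject reduction uses confluence too.

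\begin{figure}[ht]
\caption{A non-left-linear system with type-level rules\label{fig-le}}
\[
\begin{array}{r@{~\to~}l@{\qquad}r@{~\to~}l}
-~x~0 & x & \mi{Le}~0~y & \mi{True}\\
-~0~y & 0 & \mi{Le}~(sx)~0 & \mi{False}\\
-~(sx)~(sy) & -~x~y & \mi{Le}~(sx)~(sy) & \mi{Le}~x~y\\
-~x~x & 0 & \mi{Le}~x~x & \mi{True}\\
\mi{Fun}~X~0~y & X & \mi{Le}~(sx)~x & \mi{False}\\
\mi{Fun}~X~(sx)~y & X\A\mi{Fun}~X~(-~x~y)~y
\end{array}
\]
\end{figure}

Consider Figure \ref{fig-le}, where $\mi{True}$ stands for $(X:\star)X\A X$ and $\mi{False}$ for $(X:\star)X$.\footnote{$(x:T)U$ is a dependent product and $[x:T]u$ an abstraction.} All critical pairs are joinable. Yet $\beta\cup\cR$ is not confluent, for a classical reason \cite{Huet,Klop,BTM}. If $d=[y:\nat]s(yy)$ and $w=dd$, then $w\to sw$, so the untypable term $\mi{Le}~w~w$ reduces to both $\mi{True}$ and $\mi{False}$. Hence \cite{B04} does not apply.

Several works weaken one assumption or the other. Confluence can be dispensed with when all rules act on objects \cite{BFG}. With type-level rules, \cite{B05} assumes confluence and, outside a class of primitive symbols, forbids critical pairs with these rules. The closest result is due to Blanqui, Genestier and Hermant \cite{BGH}. They need only local confluence, but their calculus has no polymorphism, and they assume that both $\beta$ and $\cR$ preserve typing, which is usually proved from confluence. The later criteria based on sizes in \cite{BR,B18} are simply typed. One can also try to leave the circle without using termination, by confluence criteria for left-linear rules \cite{Muller} or restricted non-left-linear rules \cite{FJ}, or, for some fixed type theories, by proving the injectivity of products semantically \cite{CC26}. None of these gives confluence of Figure \ref{fig-le} on all terms, since that is false.

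In this paper, we break the circle for the full Calculus of Constructions with sized types. For a system satisfying our termination conditions, we prove the following.
\begin{itemize}
\item Well-typed terms are strongly normalizing if reduction is locally confluent at defined predicate symbols (Theorem \ref{thm-sn}). No form of subject reduction is used. Without type-level rules, the hypothesis is void. With them, it cannot be deleted (Example \ref{ex-lc}).
\item If the critical pairs are joinable, reduction in CAC is strongly normalizing, confluent and type-preserving on well-typed terms. If left-hand sides are typable, joinability is also necessary for confluence (Theorem \ref{thm-main}). This settles the confluence problem of \cite{B04} for the systems that pass the criterion.
\end{itemize}

The proof gives up the usual requirement that the interpretation of a type be invariant by reduction. Our interpretation is partial, and reduction can only make it more defined. A defined type has a value only if all the ways of rewriting it agree. That they do agree is proved last, by one use of local confluence inside the induction on calls.

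We borrow several ideas. Computability closures and the shape of the interpretation come from \cite{Geuvers,B05,B04}. Defining a partial interpretation as a least fixpoint, and ordering calls together with their arguments, come from \cite{BGH}. The treatment of sizes in patterns is that of Abel \cite{Abel} and of Abel and Pientka \cite{AP}. User-defined constructor sizes are those of \cite{B18}.

\section{The Calculus of Algebraic Constructions with Size Annotations}

Let $\Omega$ be the successor cardinal of $\beth_\omega$. A {\em size} is an ordinal $a\le\Omega$, and we write $\infty$ for $\Omega$. A {\em valuation} $\nu$ maps size variables to sizes. It is {\em bounded} if it never takes the value $\infty$. A {\em size expression} $a$ is any function $\nu\mapsto a\nu$ from valuations to sizes. In the examples we use $\alpha+1$ and the natural sum $\oplus$ and product $\otimes$ of ordinals, with value $\infty$ as soon as an argument is $\infty$.

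We fix countable sets of variables and symbols. Each of them has an {\em arity} $\ka ::= \iota \mid \star \mid \ka\A\ka'$, where $\ka'\ne\iota$, and there are infinitely many variables of each arity. Those of arity $\iota$ are {\em object} variables and symbols, and the others are {\em predicate} variables and symbols. Arities of variables are only a naming convention: a declared variable receives the arity that its type indicates. A predicate symbol is either {\em constant} or {\em defined}. The terms are
\[ t ::= \star \mid \Box \mid x \mid C^a \mid f \mid [x:t]t \mid (x:t)t \mid tt, \]
where $C$ is a constant predicate symbol, $a$ is a size and $f$ is any other symbol. The letter $s$ in a typing rule ranges over the sorts $\star$ and $\Box$. We write $C$ for $C^\infty$. A term is {\em plain} if all its annotations are $\infty$. The {\em erasure} $\er t$ replaces all annotations of $t$ by $\infty$.

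\begin{dfn}[Predicates and classifiers]
The set $\cP_\iota$ contains all terms. The sets $\cP_\ka$ for $\ka\ne\iota$, and the sets $\cC_\ka$, are defined inductively.
\begin{itemize}
\item $\cP_\ka$ contains the variables and the (annotated) symbols of arity $\ka$.
\item If $P\in\cP_{\ka\A\ka'}$ and $u\in\cP_\ka$, then $Pu\in\cP_{\ka'}$.
\item If $P\in\cP_{\ka}$ with $\ka\ne\iota$, then $[x:t]P\in\cP_{\ka_x\A\ka}$.
\item If $U\in\cC_{\ka_x}$ and $P\in\cP_\star$, then $(x:U)P\in\cP_\star$.
\item $\cC_\iota=\cP_\star$ and $\star\in\cC_\star$.
\item If $U\in\cC_{\ka_x}$ and $K\in\cC_\ka$ with $\ka\ne\iota$, then $(x:U)K\in\cC_{\ka_x\A\ka}$.
\end{itemize}
For $\ka\ne\iota$, the elements of $\cP_\ka$ are {\em predicates} and those of $\cC_\ka$ are {\em kinds}. The elements of any $\cC_\ka$ are {\em classifiers}. A substitution $\gamma$ {\em respects arities} if $x\gamma\in\cP_{\ka_x}$ for all $x$.
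\end{dfn}

Every symbol $f$ has a closed type $\tau_f=(x_1:T_1)\ldots(x_n:T_n)U$ annotated by size expressions, where $n=n_f$ is fixed. Evaluating the annotations at $\nu$ gives a term $\tau_f^\nu\in\cC_{\ka_f}$. An index $j$ is a {\em predicate position} of $f$ if $x_j$ is a predicate variable, and an {\em object position} otherwise. For $\vec t=t_1\ldots t_k$ with $j\le k\le n$, we put
\[
\tau^\nu_{f,j}[\vec t]=T_j\nu\{\vec x\mapsto\vec t\},\qquad
\tau^\nu_f[\vec t]=\big((x_{k+1}:T_{k+1})\ldots(x_n:T_n)U\big)\nu\{\vec x\mapsto\vec t\}.
\]
For a predicate symbol, $U=\star$. For a constant predicate symbol $f=C$, the type $\tau_C$ is plain, a valuation for $f$ means a size $a$, and $f^\nu$ means $C^a$. For the other symbols, $f^\nu$ means $f$.

A {\em pattern} is a variable, or a plain term $g\vec m$ where $\vec m$ are at most $n_g$ patterns. A {\em rule} $f\vec l\to r$ consists of a pattern $f\vec l$, where $f$ is not a constant predicate symbol, and a plain term $r$ with $\FV(r)\subseteq\FV(\vec l)$. If $f$ is a predicate symbol, the rule is {\em type-level}, and we require that:
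\begin{itemize}
\item at each predicate position $j$, $l_j$ is a variable of arity $\ka_{x_j}$ that occurs only once in $\vec l$;
\item these are the only predicate variables free in $r$;
\item $r$ is a predicate of the same arity as $f\vec l$.
\end{itemize}
Object variables may be repeated. Let $\to$ be the union of $\beta$-reduction and of rewriting with $\cR$, on all terms and with arbitrary matching substitutions. We write $t\jn u$ if $t$ and $u$ have a common reduct. Patterns contain neither binders nor applied variables, so no $\beta$-step overlaps a rule. By the critical pair lemma \cite{Huet}, $\to$ is therefore locally confluent if and only if $t\jn u$ for every critical pair $(t,u)$ of $\cR$.

Every predicate symbol $F$ comes with disjoint, possibly empty, sets $\Mon^+(F)$ and $\Mon^-(F)$ of predicate positions. Figure \ref{fig-sub} defines a structural comparison $\sub_H$, where $H$ is a set of pairs of predicate variables of equal arity. Bound variables are chosen outside $H$. We write $\sub$ for $\sub_\emptyset$, and define {\em subtyping} by
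\[ T\le U \quad\mbox{iff}\quad T\to^*T',\ U\to^*U' \mbox{ and } T'\sub U' \mbox{ for some } T',U'. \]
The typing rules are in Figure \ref{fig-typ}.

\begin{figure}[ht]
\caption{Structural comparison\label{fig-sub}}
\[
T\sub_H T\qquad
\frac{(X,X')\in H}{X\sub_H X'}\qquad
\frac{P\sub_H P'}{Pu\sub_H P'u}\qquad
\frac{P\sub_H P'}{[x:t]P\sub_H[x:t]P'}
\]
\[
\frac{U'\sub_H U\quad V\sub_H V'}{(x:U)V\sub_H(x:U')V'}\qquad
\frac{t_j\sub_H u_j\ (j\in\Mon^+(F))\quad u_j\sub_H t_j\ (j\in\Mon^-(F))}{F\vec t\sub_H F'\vec u}
\]
In the last rule, $|\vec t|=|\vec u|\le n_F$ and $t_j=u_j$ at all other positions. Either $F=F'$ is a defined predicate symbol, or $F=C^a$ and $F'=C^b$ with $a\le b$.
\end{figure}

\begin{figure}[ht]
\caption{Typing rules\label{fig-typ}}
\[
\mbox{(ax)}\ \vdash\star:\Box\qquad
\mbox{(symb)}\ \frac{\G\vdash\tau_f^\nu:s}{\G\vdash f^\nu:\tau_f^\nu}\qquad
\mbox{(var)}\ \frac{\G\vdash U:s}{\G,x:U\vdash x:U}
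\]
\[
\mbox{(weak)}\ \frac{\G\vdash t:T\quad\G\vdash U:s}{\G,x:U\vdash t:T}\qquad
\mbox{(prod)}\ \frac{\G\vdash U:s\quad\G,x:U\vdash V:s'}{\G\vdash(x:U)V:s'}
\]
\[
\mbox{(abs)}\ \frac{\G,x:U\vdash v:V\quad\G\vdash(x:U)V:s}{\G\vdash[x:U]v:(x:U)V}\qquad
\mbox{(app)}\ \frac{\G\vdash t:(x:U)V\quad\G\vdash u:U}{\G\vdash tu:V\{x\mapsto u\}}
\]
\[
\mbox{(sub)}\ \frac{\G\vdash t:T\quad\G\vdash T':s\quad T\le T'}{\G\vdash t:T'}
\]
In (var) and (weak), $x$ is not declared in $\G$ and $U\in\cC_{\ka_x}$.
\end{figure}

In \cite{B04}, subtyping is closed under transitivity and expansion through arbitrary terms. It is proved there that, under confluence, this relation reduces to structural comparison after reduction, so that it is contained in ours. Without confluence, ours is the form to keep.

\begin{expl}[Untypable intermediate terms]
For Figure \ref{fig-le} we have $\mi{True}\jn\mi{Le}~w~w\jn\mi{False}$, so the rules of \cite{B04} give the polymorphic identity $\mi{id}$ the type $\mi{False}$. Then $\mi{id}~(T\A U)$ has type $T\A U$ for all types $T$ and $U$, and $\mi{id}~(T\A U)~t\to^*t$. With these casts one can type a looping self-application.
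\end{expl}

The two assumptions of \cite{B04} are replaced by the following one.

\medskip\noindent{\bf Assumption (LC):} if $F$ is a defined predicate symbol and $\vec t$ are $n_F$ plain terms, then any two one-step reducts of $F\vec t$ are joinable.

\medskip\noindent It holds if the critical pairs are joinable, and it is used only in Lemma \ref{lem-calls}.

\section{Properties of typing}

We cannot use subject reduction, but it is enough to know that arities are preserved. Note that a predicate belongs to just one $\cP_\ka$ with $\ka\ne\iota$, and a classifier to just one $\cC_\ka$.

\begin{lem}\label{lem-ar}
\begin{enumerate}
\item The sets $\cP_\ka$ and $\cC_\ka$ are stable by reduction and by the substitutions that respect arities.
\item If $T\sub_H U$, then $T$ and $U$ belong to the same sets $\cP_\ka$ and $\cC_\ka$. If $T\sub U$, then $\er T=\er U$.
\item If $t\to t'$, then $\er t\to\er{t'}$.
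\end{enumerate}
\end{lem}

\begin{prf}
By straightforward inductions. In (1), if a predicate is an instance $(F\vec l)\s$ of a left-hand side, then $\s$ respects the arities of the variables at the predicate positions of $F$. Hence it respects arities on $\FV(r)$.
\end{prf}

\begin{lem}[Arities of typable terms]\label{lem-typ}
If $\G\vdash t:T$, then either $T=\Box$ and $t$ is a kind, or $T\in\cC_\ka$ and $t\in\cP_\ka$ for some $\ka$.
\end{lem}

\begin{prf}
By induction on the derivation. In (app), $U\in\cC_{\ka_x}$, so $u\in\cP_{\ka_x}$ and $\{x\mapsto u\}$ respects arities. In (sub), $T'$ is a classifier. By Lemma \ref{lem-ar}, $T$ is not $\Box$ and belongs to the same $\cC_\ka$ as $T'$. The other cases are immediate.
\end{prf}

\section{Strong normalization}

Let $\SN$ be the set of strongly normalizing plain terms. Some object symbols are called {\em constructors} (Definition \ref{def-cons}). A {\em constructor term} is a term $c\vec u$ where $c$ is a constructor and $|\vec u|=n_c$. A plain term is {\em neutral} unless it is an abstraction, a constructor term, or a term $f\vec t$ with $|\vec t|<n_f$. If $t$ is neutral, then so is $tu$, and every reduction step from $tu$ takes place in $t$ or in $u$.

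\begin{dfn}[Reducibility candidates]
Following \cite{GLT}, $\Cand$ is the set of sets $R\subseteq\SN$ that are stable by reduction and contain every neutral term whose one-step reducts are all in $R$. We define ordered sets $(D_\ka,\sq)$ of {\em values}.
\begin{itemize}
\item $D_\iota=\{\bullet\}$. We agree that $\bullet(e)=\bullet$ for every $e$.
\item $D_\star=\Cand\cup\{\bot\}$, with the flat order: $S\sq S'$ iff $S=\bot$ or $S=S'$.
\item $D_{\ka\A\ka'}$ is the set of monotone functions from $\cE_\ka$ to $D_{\ka'}$, ordered pointwise.
\end{itemize}
Here $\cE_\ka$ is the set of pairs $(t,S)$ of a plain term and an element of $D_\ka$, preordered by $(t,S)\sq(t',S')$ iff $t\to^*t'$ and $S\sq S'$. Let $\top_\iota=\bullet$, $\top_\star=\SN$, and let $\top_{\ka\A\ka'}$ be constantly $\top_{\ka'}$. A {\em $\ka$-candidate} is a set $R\times E\subseteq\cE_\ka$ with $R\in\Cand$ and $\top_\ka\in E$. We identify $R$ with the $\iota$-candidate $R\times\{\bullet\}$.
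\end{dfn}

Each $D_\ka$ is chain-complete, has a least element $\bot$, and has cardinality less than $\beth_\omega$. Each $\ka$-candidate contains $(x,\top_\ka)$ for every variable $x$. We give the $\ka$-candidates, together with $\bot$, the flat order too, and say {\em defined} for ``different from $\bot$''. The order $\sq$ compares amounts of information and should not be confused with inclusion.

\begin{dfn}[Interpretation schema]
An {\em interpretation} $I$ gives a value $I_F$ of the right arity to each defined predicate symbol $F$ and to each annotated constant $F=C^a$. For object symbols we put $I_f=\bullet$. An {\em assignment} $\rho$ maps each variable $x$ to a pair $(x\theta,x\xi)\in\cE_{\ka_x}$, where the substitution $\theta$ is the {\em term part} of $\rho$. For $u\in\cP_\ka$, with $\ka$ given by the context, let $\pr u_\rho=(\er u\theta,\I u_\rho)$, the second component being $\bullet$ if $\ka=\iota$. Predicates and kinds are interpreted as follows:
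\[
\I x_\rho=x\xi,\qquad \I F_\rho=I_F,\qquad \I{Pu}_\rho=\I P_\rho(\pr u_\rho),
\]
\[
\I{[x:t]P}_\rho(e)=\I P_{\rho[x\mapsto e]},\qquad \I\star_\rho=\SN\times\Cand.
\]
For a product, $\I{(x:U)V}_\rho$ is defined iff $\I U_\rho$ is defined and $\I V_{\rho[x\mapsto e]}$ is defined for all $e\in\I U_\rho$. It is then
\[
\{(t,S)\mid \forall e=(u,S')\in\I U_\rho,\ (tu,S(e))\in\I V_{\rho[x\mapsto e]}\}.
\]
\end{dfn}

\begin{lem}\label{lem-int}
Let $t$ be a predicate or a kind.
\begin{enumerate}
\item If $t\in\cP_\ka$ with $\ka\neq\iota$, then $\I t_\rho\in D_\ka$. If $t\in\cC_\ka$, then $\I t_\rho$ is $\bot$ or a $\ka$-candidate. It depends on $\rho$ only through $\FV(t)$.
\item $\I t_\rho$ is monotone in $I$ and $\rho$ for $\sq$. Moreover, $\I t_\rho\sq\I{t'}_\rho$ if $t'$ is obtained by replacing some occurrences of constants $C^a$ by $C^b$, where $I_{C^a}\sq I_{C^b}$.
\item If $\gamma$ respects arities on $\FV(t)$, then $\I{t\gamma}_\rho=\I t_{\rho'}$ where $\rho'(x)=\pr{x\gamma}_\rho$.
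\end{enumerate}
\end{lem}

\begin{prf}
We prove (1) and (2) together by induction on $t$. Only products need comment. If a product is defined, then, by induction hypothesis and flatness, its components keep their interpretations when the data increase. This gives (2).

For (1), write $\I V_{\rho[x\mapsto e]}=R_e\times E_e$ for $e=(u,S')\in\I U_\rho$. The product is $R\times E$, where $t\in R$ iff $tu\in R_e$ for all such $e$, and $S\in E$ iff $S(e)\in E_e$ for all such $e$. Clearly $\top\in E$ and $R$ is stable by reduction. Taking $e=(x,\top)$ shows that $R\subseteq\SN$. Let $t$ be neutral with all its reducts in $R$. We show $tu\in R_e$ by induction on the reductions of $u$. A reduct $t'u$ is in $R_e$. A reduct $tu'$ is in $R_{(u',S')}$ by induction hypothesis, and $R_{(u',S')}=R_e$ by (2). As $tu$ is neutral, $tu\in R_e$.

Item (3) is a direct induction on $t$.
\end{prf}

We also need an inclusion between partial values. For two values of equal arity, $S\lesssim S'$ means that $S(\vec e)\subseteq S'(\vec e)$ for every complete list of arguments $\vec e$ at which both are defined. For interpretations of kinds, it means inclusion if both are defined.

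\begin{dfn}[Sound interpretation]
$I$ is {\em sound} if the following hold.
\begin{enumerate}
\item[(S1)] If $l\to r$ is a rule and $l\s$ is a predicate, then $\I{l\s}_\rho\sq\I{r\s}_\rho$ for all $\rho$.
\item[(S2)] Let $F,F'$ be as in Figure \ref{fig-sub}. Let $e_j=(t_j,S_j)$ and $e'_j=(t_j,S'_j)$ for $j\le n_F$, with $S_j\lesssim S'_j$ if $j\in\Mon^+(F)$, $S'_j\lesssim S_j$ if $j\in\Mon^-(F)$, and $S_j=S'_j$ otherwise. Then $I_F(\vec e)\lesssim I_{F'}(\vec e\,')$.
\end{enumerate}
\end{dfn}

\begin{lem}[Reduction and subtyping]\label{lem-red}
Let $T$ and $U$ be predicates or kinds.
\begin{enumerate}
\item If (S1) holds and $T\to^*U$, then $\I T_\rho\sq\I U_\rho$.
\item Assume (S2), and that $X\theta=X'\theta$ and $X\xi\lesssim X'\xi$ for all $(X,X')\in H$. If $T\sub_H U$, then $\er T\theta=\er U\theta$ and $\I T_\rho\lesssim\I U_\rho$.
\item If $I$ is sound, $T\le U$ are classifiers, and $\I T_\rho$ and $\I U_\rho$ are defined, then $\I T_\rho\subseteq\I U_\rho$.
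\end{enumerate}
\end{lem}

\begin{prf}
(1) It suffices to treat one step, by induction on $T$. A $\beta$-step at the root preserves the value by Lemma \ref{lem-int}(3). A rule step at the root is (S1). For a step $u\to u'$ in the argument of $Pu$, we have $\pr u_\rho\sq\pr{u'}_\rho$, and $\I P_\rho$ is monotone. The domain of an abstraction plays no role. If a product is defined, a step in one of its components does not change the interpretations of the components, by induction hypothesis. The remaining cases follow directly from the induction hypothesis.

(2) By induction on $T\sub_H U$. The last rule of Figure \ref{fig-sub} follows from (S2). For products, assume that $\I{(x:U)V}_\rho$ and $\I{(x:U')V'}_\rho$ are defined. Then $\I{U'}_\rho\subseteq\I U_\rho$. For $e\in\I{U'}_\rho$, both $V$ and $V'$ are thus defined under $\rho[x\mapsto e]$, and the first is included in the second. The other cases are immediate.

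(3) Let $T\to^*T'\sub U'$ and $U\to^*U'$. By (1) and flatness, $\I T_\rho=\I{T'}_\rho$ and $\I U_\rho=\I{U'}_\rho$. We conclude by (2).
\end{prf}

Let $\Theta$ be a sequence of declarations $\vec x:\vec T$. A tuple $\vec e$ {\em satisfies} $\Theta$ under $\rho$ if, for each $j$, the interpretation of $T_j$ under $\rho[x_1\mapsto e_1,\ldots,x_{j-1}\mapsto e_{j-1}]$ is defined and contains $e_j$. We say that $\Theta$ is {\em defined} under $\rho$ if the kind $(\Theta)\star=(\vec x:\vec T)\star$ is. We write $\rho\models\G$ if $\rho(x)\in\I T_\rho\neq\bot$ for each $x:T$ in $\G$. Unfolding the definition shows that, if $\I{(\Theta)U}_\rho$ is defined, then
\begin{equation}\label{eq-prod}
\begin{array}{l}
(t,S)\in\I{(\Theta)U}_\rho\ \mbox{ iff }\ (t\vec u,S(\vec e))\in\I U_{\rho[\vec x\mapsto\vec e]}\\
\mbox{for all $\vec e=(\vec u,\vec S')$ satisfying $\Theta$ under $\rho$.}
\end{array}
\end{equation}

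\begin{dfn}[Computable calls]
A {\em call} is a triple $(f,\nu,\vec t)$, where $\vec t$ are $n_f$ plain terms. Let $\tau_f^\nu=(\Theta)U$. The call is {\em computable} if $(f\vec t,I_{f^\nu}(\vec e))\in\I U_{\vec x\mapsto\vec e}$ whenever $\I{\tau_f^\nu}$ is defined and $\vec e=(\vec t,\vec S)$ satisfies $\Theta$.
\end{dfn}

\begin{lem}[Adequacy]\label{lem-adeq}
Assume that $I$ is sound and that all calls are computable. Let $\G\vdash t:T$ and $\rho\models\G$. If $T=\Box$, then $\er t\theta\in\SN$ and $\I t_\rho$ is defined. Otherwise, $\I T_\rho$ is defined and contains $\pr t_\rho$.
\end{lem}

\begin{prf}
By induction on the derivation. For either sort $s$, the claim for $\G\vdash U:s$ says that $\er U\theta\in\SN$ and that $\I U_\rho$ is defined. The cases (ax), (var) and (weak) are immediate. Bound variables are taken fresh for $\theta$.

{\bf(symb)} $\I{\tau_f^\nu}$ is defined by induction hypothesis. We conclude by (\ref{eq-prod}).

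{\bf(prod)} $\I U_\rho$ is defined. For $e\in\I U_\rho$ we have $\rho[x\mapsto e]\models\G,x:U$, so $V$ is defined under $\rho[x\mapsto e]$. Taking $e=(x,\top)$ shows that $\er V\theta\in\SN$, and $\er U\theta\in\SN$ too.

{\bf(abs)} By the second premise, the product is defined and $U_0=\er U\theta\in\SN$. Let $v_0=\er v\theta$, $e=(u,S)\in\I U_\rho$ and $\I V_{\rho[x\mapsto e]}=R_e\times E_e$. By the first premise, $v_0\{x\mapsto u\}\in R_e$ and $\I v_{\rho[x\mapsto e]}\in E_e$. Thus $U_0$, $v_0$ and $u$ are in $\SN$. For all reducts $U_1,v_1,u_1$ of these terms, $v_1\{x\mapsto u_1\}\in R_e$. By induction on their reductions, the neutral term $([x:U_1]v_1)u_1$ is therefore in $R_e$.

{\bf(app)} We get $\pr{tu}_\rho\in\I V_{\rho[x\mapsto\pr u_\rho]}$. This set is $\I{V\{x\mapsto u\}}_\rho$ by Lemmas \ref{lem-typ} and \ref{lem-int}(3).

{\bf(sub)} Both $\I T_\rho$ and $\I{T'}_\rho$ are defined, so Lemma \ref{lem-red}(3) applies.
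\end{prf}

\begin{thm}\label{thm-cond}
If some sound interpretation makes all calls computable, then all well-typed terms are strongly normalizing.
\end{thm}

\begin{prf}
Let $\G\vdash t:T$ and $\rho_0(x)=(x,\top)$ for all $x$. Each type in $\G$ is typed by a sort in the preceding part of $\G$. By induction on $\G$ and Lemma \ref{lem-adeq}, $\rho_0\models\G$. Hence $\er t\in\SN$, and $t$ is strongly normalizing by Lemma \ref{lem-ar}(3).
\end{prf}

\section{Constructor-based systems}

We now construct a sound interpretation, and give conditions for all calls to be computable in it.

\begin{dfn}[Constructor-based system]\label{def-cons}
Each constant $C$, with $\tau_C=(\vec z:\vec V)\star$, has a possibly empty set $\Cons(C)$ of constructors. These are object symbols $c$, with or without rules, such that $\tau_c=(\vec y:\vec U)C^{a_c}\vec v$ and $n_c=|\vec y|$. Each $c$ has a set $\Acc(c)$ of {\em accessible} positions. Some of the $y_j$ with $j\notin\Acc(c)$ are {\em parameters}. A renaming $\pi_c$ sends each parameter $y_j$ to a variable $z_i$ of the same arity such that $v_i=y_j$. We require that:
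\begin{itemize}
\item $a_c$ is monotone, and $a_c\nu<\infty$ if $\nu$ is bounded;
\item for $j\in\Acc(c)$, each annotation of $U_j$ is a size variable or $\infty$, and each free variable of $U_j$ is a parameter or some $y_i$ with $i\in\Acc(c)$.
\end{itemize}
Let $\Theta_c^\nu$ be the sequence of declarations $y_j:U_j\nu\pi_c$ for $j\in\Acc(c)$. We say that $\nu$ is {\em admissible} for $c$ and $a$ if $\nu$ is bounded and $a_c\nu\le a$.

Finally, the sets $\Mon^\pm$ must be justified. Given a predicate symbol $F$ and variables $x_j$ for $j\in\Mon^+(F)\cup\Mon^-(F)$, take fresh copies $x'_j$. Let $H$ consist of the $(x_j,x'_j)$ with $j\in\Mon^+(F)$ and the $(x'_j,x_j)$ with $j\in\Mon^-(F)$. Say that $T$ {\em follows $F$ in $\vec x$} if $T\sub_H T\{\vec x\mapsto\vec x'\}$. We require that the types in $\Theta_c^\nu$ follow $C$ in $\vec z$. For each type-level rule $F\vec l\to r$, we require that $\Mon^\pm(F)\subseteq\{1,\ldots,|\vec l|\}$ and that $r$ follows $F$ in $\vec l$.
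\end{dfn}

The last paragraph is void if the sets $\Mon^\pm$ are empty.

\begin{dfn}[Interpretation of predicate symbols]
Given an interpretation $I$, we define $\Phi(I)$ on complete lists of arguments $\vec e=(\vec t,\vec S)$. All terms below are interpreted with $I$.

{\em Constants.} $\Phi(I)_{C^a}(\vec e)$ is defined iff $\Theta_c^\nu$ is defined under $\vec z\mapsto\vec e$ for all $c\in\Cons(C)$ and all $\nu$ admissible for $c$ and $a$. It is then the set of $u\in\SN$ with the following property. Whenever $u$ reduces to a constructor term $c\vec u$ with $c\in\Cons(C)$, there are an admissible $\nu$ and values $S'_j$ such that $(u_j,S'_j)_{j\in\Acc(c)}$ satisfies $\Theta_c^\nu$ under $\vec z\mapsto\vec e$.

{\em Defined symbols.} If $F\vec l\to r$ is a rule and $t_j=l_j\s$ for $j\le k=|\vec l|$, we call $\I r_\rho(e_{k+1},\ldots,e_{n_F})$ a {\em head value} of $\vec e$. Here $\rho(l_j)=e_j$ at the predicate positions, and $\rho(x)=(x\s,\bullet)$ for object variables. Write $\vec t\leadsto\vec t\,'$ for a reduction step at an object position of $F$. The {\em outcomes} of $\vec e$ are:
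\begin{itemize}
\item the head values of all $(\vec t\,',\vec S)$ with $\vec t\leadsto^*\vec t\,'$;
\item $\SN$, if one such $\vec t\,'$ is $\leadsto$-normal and matches no rule of $F$.
\end{itemize}
If the terms at the object positions are in $\SN$ and all outcomes are equal to one $R\in\Cand$, then $\Phi(I)_F(\vec e)=R$. Otherwise it is $\bot$.
\end{dfn}

\begin{lem}\label{lem-fix}
$\Phi$ is a monotone map on interpretations, and its least fixpoint is sound.
\end{lem}

\begin{prf}
The set defined for $C^a$ is a candidate because constructor terms are not neutral. By Lemma \ref{lem-int}(2), once it is defined, it does not change when $I$ or $\vec e$ increases.

For a defined symbol, there is at least one outcome if the object arguments are in $\SN$. Whether a rule matches depends only on the object arguments. So, when $I$ or $\vec e$ increases, every new outcome is above an old one. If all the old ones were $R$, then so are the new ones. Thus $\Phi(I)$ is an interpretation and $\Phi$ is monotone. Its least fixpoint $I$ is reached by transfinite iteration from $\bot$.

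For (S1), let $l=F\vec l$, and let $\vec e$ complete the list of arguments. By Lemma \ref{lem-int}(3), $\I{r\s}_\rho(\vec e)$ is a head value of $(\pr{\vec l\s}_\rho,\vec e)$. It is therefore equal to $\I{l\s}_\rho(\vec e)=\Phi(I)_F(\pr{\vec l\s}_\rho,\vec e)$ if the latter is defined.

We prove (S2) for every iterate. It holds for $\bot$, and passes to limits by flatness. Assume it for $J$, take $\vec e$ and $\vec e\,'$ as in (S2), and assume that both values of $\Phi(J)$ are defined. By Lemma \ref{lem-red}(2), a term that follows $F$ has, under $\vec e$, an interpretation $\lesssim$ the one it has under $\vec e\,'$. If $F$ is defined, $\vec e$ and $\vec e\,'$ have the same terms. Hence they have outcomes that are both $\SN$, or that come from the same match. This gives the inclusion. If $F=C^a$ and $F'=C^b$, a valuation admissible for $a$ is admissible for $b$. A tuple satisfying $\Theta_c^\nu$ under $\vec e$ satisfies it under $\vec e\,'$, by induction on its length. This gives the inclusion again.
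\end{prf}

From now on, $I$ is the least fixpoint of $\Phi$.

\begin{lem}[Closure ordinal]\label{lem-clos}
There is $o<\infty$ such that $I_{C^\infty}\sq I_{C^o}$ for all $C$.
\end{lem}

\begin{prf}
Consider the triples $(c,\vec e,\vec u)$ for which there are a bounded $\nu$ and values $S'_j$ such that $(u_j,S'_j)_{j\in\Acc(c)}$ satisfies $\Theta_c^\nu$ under $\vec z\mapsto\vec e$. Choose one $\nu$ for each triple, and let $o$ be the supremum of the $a_c\nu$. There are at most $\beth_\omega$ triples and $\Omega$ is regular, so $o<\infty$. If $I_{C^\infty}(\vec e)$ is defined, then so is $I_{C^o}(\vec e)$, and the two sets are equal by the choice of $o$.
\end{prf}

\begin{dfn}[Call ordering]
A {\em call ordering} is a relation $\succ$ on calls such that:
\begin{itemize}
\item $(f,\mu,\vec t)\succ(g,\nu,\vec u)$ implies $(f,\mu,\vec t\theta)\succ(g,\nu,\vec u\theta)$ for every plain substitution $\theta$;
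\item on calls with arguments in $\SN$, the union of $\succ$ and of the reduction of an argument is well-founded.
\end{itemize}
\end{dfn}

For instance, $\succ$ may ignore the arguments and compare the pairs $(f,\mu)$ by a precedence and a measure on sizes, as in \cite{B04}. It may also contain the instances of the dependency pairs \cite{AG}, as in \cite{BGH}. The second condition then forbids infinite chains.

\begin{dfn}[Accessibility]\label{def-acc}
Let $f\vec l$ be a pattern and $\mu$ a valuation for $f$. A {\em decomposition} of $\vec l$ at $\mu$ is a set of pairs $u:U$ obtained as follows.
\begin{enumerate}
\item Start with the pairs $l_j:\tau^\mu_{f,j}[\vec l]$.
\item For each pair $c\vec m:C^a\vec w$ produced, with $c\in\Cons(C)$ and $|\vec m|=n_c$, choose $\nu$ admissible for $c$ and $a$. Produce $m_j:U_j\nu\pi_c\{\vec z\mapsto\vec w,\vec y\mapsto\vec m\}$ for each $j\in\Acc(c)$. Repeat until all such pairs have been treated.
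\item For each subterm $g\vec m$ of $f\vec l$, add the pairs $m_j:\er{\tau^\nu_{g,j}[\vec m]}$ whose type has the form $C\vec w$ with $\Cons(C)=\emptyset$.
\end{enumerate}
The occurrences reached in steps 1 and 2 do not depend on the sizes. We say that $\vec l$ is {\em safe} if those whose type is a kind are pairwise distinct variables, each having the arity required by its kind.
\end{dfn}

There may be no decomposition, as for $sx:\nat^0$ when $s:\nat^\alpha\A\nat^{\alpha+1}$.

\begin{dfn}[Termination criterion]\label{def-crit}
Let $\succ$ be a call ordering and $\mathcal A$ a decomposition of $\vec l$ at $\mu$. The {\em computability closure} $\thc$ of $(f,\mu,\vec l)$ and $\mathcal A$ is given by the rules of Figure \ref{fig-typ}, with (symb) replaced by the two rules of Figure \ref{fig-thc}. The {\em termination conditions} are that, for some call ordering:
\begin{itemize}
\item {\em Rules.} For each rule $f\vec l\to r$, $\vec l$ is safe. For every $\mu$ and every decomposition of $\vec l$ at $\mu$, we have $\thc\hat r:\tau_f^\mu[\vec l]$ for some $\hat r$ whose erasure is $r$. For a type-level rule, $\hat r=r$.
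\item {\em Constructors.} For each constant $C$, size $a$, constructor $c\in\Cons(C)$ and $\nu$ admissible for $c$ and $a$, we have $\thc(\Theta_c^\nu)\star:\Box$ in the closure of $(C,a,\vec z)$ and $\{\vec z:\vec V\}$.
\end{itemize}
\end{dfn}

\begin{figure}[ht]
\caption{Computability closure of $(f,\mu,\vec l)$ and $\mathcal A$\label{fig-thc}}
\[
\mbox{(acc)}\ \frac{\D\thc U:s\quad (u:U)\in\mathcal A}{\D\thc u:U}
\]
\[
\mbox{(call)}\ \frac{\D\thc\tau_g^\nu:s\quad(\forall j)\ \D\thc m_j:\tau^\nu_{g,j}[\vec m]\quad(f,\mu,\vec l\,\vec p)\succ(g,\nu,\er{\vec m}\,\vec q)}{\D\thc g^\nu\vec m:\tau_g^\nu[\vec m]}
\]
Here $|\vec m|\le n_g$, and $\vec p,\vec q$ are distinct fresh variables that complete the lists of arguments. The variables declared in $\D$ do not occur in $\vec l\,\vec p$.
\end{figure}

These conditions reformulate those of \cite{B04}, and cannot literally contain them. In \cite{B04}, a rule is checked at one symbolic size chosen by the user, and positivity of the output type transfers the result to larger sizes. This is correct only if the chosen size is minimal, a condition that appears in \cite{B18}. As printed, \cite{B04} accepts $f\,0\to f\,0$, by giving the argument size $1$ on the left and size $0$ on the right. We let the size of the call be arbitrary and let the patterns supply the smaller sizes. In practice, one derivation with size variables, using the inequalities $a_c\nu\le a$, handles all cases at once.

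In return, no positivity is required of constructors or of output types. Constructors may have rules and accessible predicate arguments. On the other hand, we ask that accessible arguments depend only on parameters and on accessible arguments. In the following examples, all arguments of constructors that are not parameters are accessible.

\begin{expl}[Figure \ref{fig-le}]
Take the constructors $0:\nat^0$ and $s:\nat^\alpha\A\nat^{\alpha+1}$, and
\[
-:\nat^\alpha\A\nat^\beta\A\nat^\alpha,\qquad
\mi{Le}:\nat^\alpha\A\nat^\beta\A\star,
\]
\[
\mi{Fun}:\star\A\nat^\alpha\A\nat^\beta\A\star.
\]
Compare calls by the precedence $\nat<0,s<-<\mi{Le},\mi{Fun}$, and then by the first size. The constructor condition holds because $\delta+1\le a$ and $\delta<\infty$ imply $\delta<a$. For the last rule of $\mi{Fun}$, a decomposition gives $X:\star$, $y:\nat^\beta$ and $x:\nat^\delta$ with $\delta<\alpha$. Then $-xy:\nat^\delta$, so the recursive call is made at size $\delta$. The other rules are similar.
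\end{expl}

\begin{expl}[A universe]
Take $\mi{set}:\star$ and $\mi{El}:\mi{set}^\alpha\A\star$. The constructors are $N:\mi{set}^0$ and $\Pi:(x:\mi{set}^\alpha)(\mi{El}~x\A\mi{set}^\alpha)\A\mi{set}^{\alpha+1}$, and the rules are
\[ \mi{El}~N\to\nat,\qquad \mi{El}~(\Pi~x~g)\to(y:\mi{El}~x)\mi{El}~(g~y). \]
This is an inductive-recursive definition \cite{Dybjer}, in which $\mi{set}$ and $\mi{El}$ depend on each other. Put $\nat$ below both, and let $(\mi{set},\alpha)\prec(\mi{El},\alpha)\prec(\mi{set},\beta)$ for $\alpha<\beta$. The constructor condition at $a$, and the second rule at $a$, only need calls at a size $\delta<a$.
\end{expl}

\begin{expl}[Quicksort preserves sizes]
This property is out of reach in \cite{B04}, and existential sizes as in \cite{BR} are the usual remedy. Here a constructor plays their role. Let $\mi{leq}:\nat\A\nat\A\mi{bool}$ be given. Take the constructors $\mi{nil}:L^0$, $\mi{cons}:\nat\A L^\alpha\A L^{\alpha+1}$ and $\mi{pair}:L^\alpha\A L^\beta\A B^{\alpha\oplus\beta}$. Take concatenation $\mi{app}:L^\alpha\A L^\beta\A L^{\alpha\oplus\beta}$ with its usual rules, and
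\[
\mi{put}:\mi{bool}\A\nat\A B^\alpha\A B^{\alpha+1},\qquad \mi{split}:\nat\A L^\alpha\A B^\alpha,
\]
\[
\mi{qs}:L^\alpha\A L^\alpha,\qquad \mi{qs}':\nat\A B^\alpha\A L^{\alpha+1},
\]
\[
\begin{array}{r@{~\to~}l}
\mi{put}~\mi{true}~y~(\mi{pair}~u~v) & \mi{pair}~(\mi{cons}~y~u)~v\\
\mi{put}~\mi{false}~y~(\mi{pair}~u~v) & \mi{pair}~u~(\mi{cons}~y~v)\\
\mi{split}~x~\mi{nil} & \mi{pair}~\mi{nil}~\mi{nil}\\
\mi{split}~x~(\mi{cons}~y~l) & \mi{put}~(\mi{leq}~y~x)~y~(\mi{split}~x~l)\\
\mi{qs}~\mi{nil} & \mi{nil}\\
\mi{qs}~(\mi{cons}~x~l) & \mi{qs}'~x~(\mi{split}~x~l)\\
\mi{qs}'~x~(\mi{pair}~u~v) & \mi{app}~(\mi{qs}~u)~(\mi{cons}~x~(\mi{qs}~v)).
\end{array}
\]
Let $(\mi{qs},\alpha)\prec(\mi{qs}',\alpha)\prec(\mi{qs},\beta)$ for $\alpha<\beta$, with the other symbols below. In the last rule, $u:L^\delta$ and $v:L^\epsilon$ with $\delta\oplus\epsilon\le\alpha$. Both calls to $\mi{qs}$ are smaller, and the result has size $\delta\oplus(\epsilon+1)\le\alpha+1$.
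\end{expl}

The five unconditional systems treated in \cite{B04} also pass. For the normalization of $\mi{if}$-expressions, give the constructor $\mi{if}$ the size $(\alpha+1)\otimes(\beta\oplus\gamma\oplus3)$.

\section{Termination proof}

We assume the termination conditions. We first show that computable arguments yield a valid decomposition, then that the closure is correct, and finally that all calls are computable.

\begin{thm}[Correctness of accessibility]\label{thm-acc}
Let $\vec l$ be safe, with $|\vec l|=k$. Assume that $(l_j\s,S_j)_{j\le k}$ satisfies the first $k$ declarations of $\tau_f^\mu$. Then there are a decomposition $\mathcal A$ of $\vec l$ at $\mu$ and an assignment $\rho$ with term part $\s$ such that:
\begin{itemize}
\item $\pr{l_j}_\rho=(l_j\s,S_j)$ for $j\le k$;
\item $\pr u_\rho\in\I U_\rho$ for each $(u:U)\in\mathcal A$ such that $\I U_\rho$ is defined.
\end{itemize}
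\end{thm}

\begin{prf}
Give the value $S_j$ to the variable $l_j$ at each predicate position, and the value $\bot$ to all other predicate variables. By Lemma \ref{lem-int}(3), each pair $u:U$ of step 1 of Definition \ref{def-acc} is {\em valid}, meaning that $\I U_\rho$ is defined and contains $\pr u_\rho$.

We carry out step 2 while keeping all pairs valid. Let $c\vec m:C^a\vec w$ be the next pair to be treated. Since $c\vec m\s\in I_{C^a}(\pr{\vec w}_\rho)$ and $I=\Phi(I)$, there are an admissible $\nu$ and values $S'_j$ such that $(m_j\s,S'_j)_{j\in\Acc(c)}$ satisfies $\Theta_c^\nu$ under $\vec z\mapsto\pr{\vec w}_\rho$. We choose this $\nu$. By safeness, at each accessible predicate position $j$, $m_j$ is a variable whose value is still $\bot$. We raise this value to $S'_j$. As $\rho$ only increases, no defined interpretation of a classifier changes. So the old pairs remain valid, and the new ones are valid by Lemma \ref{lem-int}(3).

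For a pair $u:C\vec w$ of step 3, $\I{C\vec w}_\rho$ is $\SN$ if it is defined. The term $u\s$ is in $\SN$, being a subterm of some $l_j\s$.
\end{prf}

\begin{thm}[Correctness of the computability closure]\label{thm-clos}
Take $\mathcal A$ and $\rho$ as in Theorem \ref{thm-acc}, and extend $\s$ to $\vec p$ so that $\vec t=(\vec l\,\vec p)\s$ is a complete list of arguments. Assume that every call $\prec(f,\mu,\vec t)$ is computable. If $\thc t:T$, then the conclusion of Lemma \ref{lem-adeq} holds for $t$, $T$ and $\rho$.
\end{thm}

\begin{prf}
Lemma \ref{lem-typ} holds for $\thc$, by safeness in the case (acc). We prove the claim for $\D\thc t:T$ and all $\rho'\models\D$ that agree with $\rho$ on the variables of $\vec l\,\vec p$. The induction is that of Lemma \ref{lem-adeq}, with two new cases.

{\bf(acc)} $\I U_{\rho'}=\I U_\rho$ is defined by induction hypothesis, so Theorem \ref{thm-acc} applies.

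{\bf(call)} By induction hypothesis and Lemma \ref{lem-int}(3), $\I{\tau_g^\nu}$ is defined and $\pr{\vec m}_{\rho'}$ satisfies its first declarations. Hence $\I{\tau_g^\nu[\vec m]}_{\rho'}$ is defined. Complete $\pr{\vec m}_{\rho'}$ in any way to a tuple satisfying all $n_g$ declarations, and let $\vec u$ be the terms of that tuple. Apply to the last premise the term part of $\rho'$, extended so that $\vec q$ is sent to the added terms. We get $(f,\mu,\vec t)\succ(g,\nu,\vec u)$, so the latter call is computable. We conclude by (\ref{eq-prod}).
\end{prf}

\begin{lem}[Computability of calls]\label{lem-calls}
Under (LC), every call is computable.
\end{lem}

\begin{prf}
A call with an argument outside $\SN$ is vacuously computable. For the other calls, we use well-founded induction on $\succ$ together with the reduction of arguments. Take a call $(f,\mu,\vec t)$, with $\tau_f^\mu=(\Theta)U$ and $\I{\tau_f^\mu}$ defined. Let $\vec e=(\vec t,\vec S)$ satisfy $\Theta$, and write $\I U_{\vec x\mapsto\vec e}=R\times E$. We must show that $f\vec t\in R$ and $I_{f^\mu}(\vec e)\in E$.

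\smallskip{\em The one-step reducts of $f\vec t$ are in $R$.} Suppose that $\vec t\,'$ is obtained by reducing an argument. By Lemma \ref{lem-int}(2), $(\vec t\,',\vec S)$ satisfies $\Theta$ and gives $U$ the same interpretation. By induction hypothesis,
\begin{equation}\label{eq-arg}
f\vec t\,'\in R\quad\mbox{and}\quad I_{f^\mu}(\vec t\,',\vec S)\in E.
\end{equation}
Any other reduct is $r\s\,t_{k+1}\ldots t_{n_f}$ for a rule $f\vec l\to r$ with $k=|\vec l|$. Take $\mathcal A$ and $\rho$ from Theorem \ref{thm-acc}. The rule condition and Theorem \ref{thm-clos} give $\pr{\hat r}_\rho\in\I{\tau_f^\mu[\vec l]}_\rho$. By Lemma \ref{lem-int}(3) and (\ref{eq-prod}),
\begin{equation}\label{eq-head}
r\s\,t_{k+1}\ldots t_{n_f}\in R\quad\mbox{and}\quad\I{\hat r}_\rho(e_{k+1},\ldots,e_{n_f})\in E.
\end{equation}

{\em The term $f\vec t$ is in $R$.} If $f$ is not a constructor, $f\vec t$ is neutral and we are done. Otherwise $f=c\in\Cons(C)$ and $R=I_{C^{a_c\mu}}(\pr{\vec v\mu}_\rho)$, where $\rho=\vec y\mapsto\vec e$. As all reducts of $c\vec t$ are in $R$, it only remains to find an admissible valuation for $c\vec t$ itself. Let $\nu$ be $\mu$ with the value $\infty$ replaced by the ordinal $o$ of Lemma \ref{lem-clos}. It is bounded, and $a_c\nu\le a_c\mu$. For $j\in\Acc(c)$, we have $e_j\in\I{U_j\mu}_\rho=\I{U_j\nu}_\rho$ by Lemma \ref{lem-int}(2). If $y\pi_c=z_i$, then $\pr{v_i}_\rho=\rho(y)$. Therefore $(e_j)_{j\in\Acc(c)}$ satisfies $\Theta_c^\nu$ under $\vec z\mapsto\pr{\vec v\mu}_\rho$, as required.

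\smallskip{\em The value is in $E$.} This is trivial for an object symbol. For a predicate symbol, $E=\Cand$, and we must show that the value is defined. If $f=C$ is constant, apply Theorems \ref{thm-acc} and \ref{thm-clos} with $\vec l=\vec z$ to the constructor condition. Every $\Theta_c^\nu$ with $\nu$ admissible is then defined under $\vec z\mapsto\vec e$, which is what we need.

Finally, let $f=F$ be a defined predicate symbol. Let $P$ be the predicate obtained from $F\vec t$ by replacing the argument at each predicate position $j$ by a fresh variable $X_j$ of the right arity. Let $\rho$ send $X_j$ to $e_j$, and every other variable $x$ to $(x,\top)$. The rules that match $P$ are those that match $F\vec t$. So the values under $\rho$ of the one-step reducts of $P$ are exactly:
\begin{itemize}
\item the $I_F(\vec t\,',\vec S)$ with $\vec t\leadsto\vec t\,'$, which are defined by (\ref{eq-arg});
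\item the head values of $\vec e$, which are defined by (\ref{eq-head}), since $\hat r=r$.
\end{itemize}
If $P$ has no reduct, the only outcome of $\vec e$ is $\SN$, and $I_F(\vec e)=\SN$. Otherwise, let $P_1$ and $P_2$ be one-step reducts of $P$. By (LC), they have a common reduct $P_3$. By Lemma \ref{lem-red}(1), $\I{P_1}_\rho\sq\I{P_3}_\rho$ and $\I{P_2}_\rho\sq\I{P_3}_\rho$. The order is flat and both values are defined, so they are equal. Thus all the values listed above are one candidate $R_0$.

An outcome of $\vec e$ is now either a head value of $\vec e$, or an outcome of some $(\vec t\,',\vec S)$ with $\vec t\leadsto\vec t\,'$. In the second case it equals $I_F(\vec t\,',\vec S)$, since that value is defined. In both cases it is $R_0$. Hence $I_F(\vec e)=\Phi(I)_F(\vec e)=R_0$.
\end{prf}

\begin{thm}[Strong normalization]\label{thm-sn}
If a constructor-based system satisfies the termination conditions and (LC), then all its well-typed terms are strongly normalizing. If its critical pairs are joinable, then moreover every well-typed term has a unique normal form.
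\end{thm}

\begin{prf}
The first claim follows from Theorem \ref{thm-cond} and Lemmas \ref{lem-fix} and \ref{lem-calls}. For the second, apply Newman's lemma to the set of reducts of the term.
\end{prf}

\begin{expl}[(LC) cannot be deleted]\label{ex-lc}
Take $A:\star$, $b:\mi{bool}$ and $F:\mi{bool}\A\star$, with the rules
\[ b\to\mi{true},\qquad b\to\mi{false},\qquad F~\mi{true}\to A,\qquad F~\mi{false}\to A\A A. \]
The termination conditions hold with a precedence, and the type-level rules have no critical pair. But $Fb$ is typable and $A\jn Fb\jn(A\A A)$. So $([x:A]xx)([x:A]xx)$ is typable.
\end{expl}

\section{Confluence and subject reduction}

We turn to CAC itself, where sizes serve only to check the rules. Let $\thz$ be the system of Figure \ref{fig-typ} restricted to plain terms, each symbol $f$ having the type $\er{\tau_f}$. On plain terms $\sub$ is equality, so (sub) is conversion along $\jn$. We write $\tau_f[\vec t]$ and $\tau_{f,j}[\vec t]$ for the erased types. In this section, ``typable'' refers to $\thz$.

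We assume that symbols accept arguments of every size. Precisely, let $\tau_f^\infty=(\vec x:\vec T)U$ be the type of $f$ at the valuation constantly equal to $\infty$. We assume that $\vdash\tau_f^\infty:s$ for some sort $s$, that $\vec T$ are plain, and that $U\sub\er U$. This holds in all our examples. Then $\tau_f^\infty\sub\er{\tau_f}$, so $\thz$ is contained in $\vdash$. Conversely, erasure turns a derivation of $\vdash$ into one of $\thz$, so $\er{\tau_f}$ is typable.

We use four standard properties of $\thz$, which are proved as for Pure Type Systems and need no confluence \cite{Bar,B05}. The first two are weakening and substitution. The third is that every type of a term is $\Box$ or is typed by a sort. The fourth is generation: every type of $t$ is linked to a type given by the syntax-directed rule for $t$, by a chain of $\jn$-steps between types of $t$.

Let (CR) be the statement that any two reducts of a typable term are joinable.

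\begin{lem}[Inversion]\label{lem-inv}
Assume (CR).
\begin{enumerate}
\item If $T\jn U\jn V$ and $U$ is typable, then $T\jn V$.
\item If $\G\thz g\vec t:T$ with $|\vec t|\le n_g$, then $\G\thz t_j:\tau_{g,j}[\vec t]$ for all $j$, $\G\thz g\vec t:\tau_g[\vec t]$, and $\tau_g[\vec t]\jn T$.
\item Any two types of a pattern in the same environment are joinable.
\end{enumerate}
\end{lem}

\begin{prf}
(1) is immediate, and it reduces the chains given by generation to a single $\jn$-step. We prove (2) by induction on $|\vec t|$, the empty case being generation. If $\G\thz g\vec tu:T$, then $g\vec t$ has a type $(x:U)V$ with $\G\thz u:U$ and $V\{x\mapsto u\}\jn T$. By induction hypothesis, $\tau_g[\vec t]=(x:U')V'$ is a type of $g\vec t$ that is joinable with $(x:U)V$. Products reduce componentwise, so $U'\jn U$ and $V'\jn V$. Hence $u$ has type $U'$, and $g\vec tu$ has type $V'\{x\mapsto u\}$, which is joinable with $T$ by (1). Item (3) follows from generation for a variable, and from (1) and (2) otherwise.
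\end{prf}

\begin{thm}[Subject reduction]\label{thm-sr}
Assume the termination conditions and that the critical pairs are joinable. If $\G\thz t:T$ and $t\to t'$, then $\G\thz t':T$.
\end{thm}

\begin{prf}
(CR) holds by Theorem \ref{thm-sn}. The usual induction on derivations, which treats reduction in $\G$ at the same time, leaves only the steps at the root.

Let $t=([x:U]v)u$. Generation gives $\G,x:U\thz v:V$, $\G\thz u:U'$, $(x:U)V\jn(x:U')V'$ and $V'\{x\mapsto u\}\jn T$. So $u$ has type $U$, and $v\{x\mapsto u\}$ has type $V\{x\mapsto u\}$. This is joinable with $T$ by Lemma \ref{lem-inv}(1).

Let $t=f\vec l\s$ and $t'=r\s$. By Lemma \ref{lem-inv}(2), $\G\thz l_j\s:\tau_{f,j}[\vec l\s]=\tau^\infty_{f,j}[\vec l\s]$. Lemma \ref{lem-adeq}, with the assignment $\rho_0$ of Theorem \ref{thm-cond}, shows that the hypothesis of Theorem \ref{thm-acc} holds at $\infty$. So there is a decomposition $\mathcal A$ of $\vec l$ at $\infty$, and $\thc\hat r:\tau_f^\infty[\vec l]$ in its closure.

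We claim that, for each $(u:U)\in\mathcal A$, the term $u\s$ has in $\G$ a type joinable with $\er U\s$. For steps 1 and 3 of Definition \ref{def-acc}, this follows by repeated use of Lemma \ref{lem-inv}(2). For step 2, assume the claim for $c\vec m:C^a\vec w$, and let $\gamma=\{\vec y\mapsto\vec m\s\}$. By Lemma \ref{lem-inv}, $m_j\s$ has type $\er{U_j}\gamma$, and $C\er{\vec v}\gamma\jn C\er{\vec w}\s$. As $C$ has no rule, $y\gamma\jn\er{w_i}\s$ for each parameter $y$ with $y\pi_c=z_i$. Hence $\er{U_j}\gamma$ is joinable with $\er{U_j}\pi_c\{\vec z\mapsto\er{\vec w}\s,\vec y\mapsto\vec m\s\}$, which proves the claim.

It follows by induction that $\D\thc u:U$ implies $\G,\er\D\s\thz\er u\s:\er U\s$. In (acc), the premise makes $\er U\s$ typable, and we use the claim, weakening and conversion. The rule (call) becomes (symb) followed by applications. In (sub), $U\le U'$ implies $\er U\s\jn\er{U'}\s$ by Lemma \ref{lem-ar}. The other rules are unchanged. Thus $\G\thz r\s:\tau_f[\vec l\s]$, and this type is joinable with $T$.
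\end{prf}

We now show that nothing weaker than the joinability of critical pairs can give confluence.

\begin{lem}[Critical overlaps are typable]\label{lem-cp}
Assume (CR) and that all left-hand sides are typable. Then every critical pair is joinable.
\end{lem}

\begin{prf}
Let $W$ be a finite set of patterns that are not variables. In a subterm $g\vec m$, call $\tau_{g,j}[\vec m]$ the {\em expected type} of the occurrence $m_j$. It involves only $m_1,\ldots,m_{j-1}$. Say that $W$ is {\em coherent} if:
\begin{itemize}
\item for each argument of the form $h\vec n$, its expected type is joinable with $\tau_h[\vec n]$;
\item the expected types of any two occurrences of a variable are joinable.
\end{itemize}
A coherent set is typable in a single environment. Indeed, traverse its terms from left to right. Declare each variable at its first occurrence with its expected type, renaming it if needed to give it the right arity. Each expected type is typable when it is reached, because the preceding arguments have been typed. Coherence supplies the conversions at all other occurrences.

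Now let $W$ be typable in $\G$. Let $x$ be a variable and $t$ a pattern that have a common type in $\G$, with $x\notin\FV(t)$. We claim that $W\gamma$ is coherent, where $\gamma=\{x\mapsto t\}$. Each argument occurring in $W\gamma$ has the form $m\gamma$ and has expected type $Q\gamma$, for some pattern $m\ne x$ with $\G\thz m:Q$. This follows from Lemma \ref{lem-inv}(2). At an occurrence of $x$ in $W$ we take $m=t$, since every type of $x$ is a type of $t$. Inside a copy of $t$, $\gamma$ changes neither the argument nor its expected type. Both coherence conditions now follow from Lemma \ref{lem-inv}(2,3), as $\jn$ is stable by substitution. So $W\gamma$ is again typable in a single environment.

Let $l_1$ and $l_2$ be left-hand sides with disjoint variables, and let a non-variable subterm $m$ of $l_1$ be unifiable with $l_2$. The set $\{l_1,l_2\}$ is typable in a single environment. Compute the most general unifier $\s$ by repeatedly solving the leftmost disagreement between the current instances of $m$ and $l_2$. It opposes a variable $x$ and a pattern $t$ not containing $x$. They are arguments of the same symbol at the same position, after identical arguments, so they have a common type. By the claim, each step preserves typability. Hence $l_1\s$ is typable. The two sides of the critical pair are reducts of it, so they are joinable by (CR).
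\end{prf}

\begin{thm}[Termination, confluence and subject reduction]\label{thm-main}
Consider a constructor-based system that satisfies the termination conditions, whose symbols accept arguments of every size, and whose left-hand sides are typable. The following are equivalent.
\begin{enumerate}
\item The critical pairs of $\cR$ are joinable.
\item $\beta\cup\cR$ is confluent on the typable terms of CAC.
\item $\beta\cup\cR$ is strongly normalizing, confluent and type-preserving on the typable terms of CAC.
\end{enumerate}
The implication from (1) to (3) does not need typable left-hand sides.
\end{thm}

\begin{prf}
(1) implies (3) by Theorems \ref{thm-sn} and \ref{thm-sr}. (3) trivially implies (2), and (2) implies (1) by Lemma \ref{lem-cp}.
\end{prf}

In particular, if $\cR$ is confluent and passes the criterion, then $\beta\cup\cR$ is confluent on typable terms, even with non-left-linear type-level rules. This applies to Figure \ref{fig-le}.

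\section{Conclusion}

Type-based termination in the Calculus of Constructions needs neither confluence nor subject reduction as a hypothesis. For the calculus without annotations, both follow from the termination conditions and the joinability of critical pairs. For a finite system with typable left-hand sides that passes the criterion, confluence on well-typed terms is thus reduced exactly to finitely many joinability problems.

Some questions remain. We prove that unannotated types are preserved. We do not claim this for sized types, whose preservation is no longer needed. For strong normalization alone, (LC) is sufficient and cannot be deleted, but we do not know whether it would be enough to require it of typable terms. Finally, we have not treated conditional rules, rewriting modulo equations, or the inference of sizes. Our conditions allow arbitrary size functions and call orderings, so an implementation has to select a decidable fragment, for instance along the lines of \cite{B18}.

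\end{document}
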